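\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cV}{\mathcal V}
\newcommand{\fke}{\mathfrak e}
\newcommand{\ii}{{\rm i}}
\newcommand{\jx}{\langle\xi\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{{\bf On the nonresonant spectrum of the Schr\"odinger operator
on $\T^d$: a Riccati equation approach}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bambusi, Langella and Montalto
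on the operator
\begin{equation}\label{ope}
H=(-\Delta)^{M/2}+\cV\ ,\qquad M>0\ ,
\end{equation}
where $\cV$ is a pseudodifferential perturbation of lower order on a
flat torus. The theorem attaches to each $\xi$ in a density one subset
of the dual lattice an eigenvalue
\begin{equation}\label{sim}
\lambda_\xi=|\xi|^M+Z(\xi)+O(|\xi|^{-\infty})\ ,
\end{equation}
with $Z$ a symbol. We solve one scalar equation for the logarithm of a
quasimode. No normal form, Egorov theorem or composition of
pseudodifferential operators is needed.
\end{abstract}

\section{Introduction}\label{intro}

Fix a lattice $\Gamma\subset\R^d$ of rank $d$, with dual lattice
$\Gamma^*$, and consider \eqref{ope} on the torus
$\T^d_\Gamma:=\R^d/\Gamma$. For $\cV=0$ the eigenvalues are the numbers
$|\xi|^M$, $\xi\in\Gamma^*$. It was proved in \cite{BLM20} that most of
them turn into eigenvalues of the form \eqref{sim} when $\cV$ is
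switched on, even if $\cV$ is unbounded. Our purpose is to prove this
result by elementary means, together with its complements on symmetry,
multiplicity and Floquet boundary conditions.

For $-\Delta+V(x)$, the stability of most eigenvalues goes back to
\cite{FKT90,Fri90}, and high order expansions were obtained in
\cite{Kar97,Vel15}. For perturbations of arbitrary order below $M$, the
arguments known to us all conjugate $H$ to a simpler operator. This is
the gauge transform of Parnovski and Sobolev \cite{PS10} (see
\cite{LMPPS} for an abstract version) and the normal form of
\cite{BLM20}, developed further in \cite{BLM22,BLR21,BL24}. One needs a
calculus of products and commutators, control of the conjugation by
$e^{\ii G}$ with $G$ pseudodifferential, and a scheme that carries the
resonant terms along. In \cite{BLM20} the generator $G$ may be
unbounded, and the conjugation is controlled by an Egorov theorem.

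Here $H$ is left as it is. We apply it to the function
$$
u_\xi(x)=e^{\ii\xi\cdot x+\ii\phi(x,\xi)}
$$
with a complex phase $\phi$. Taylor's formula turns $Hu_\xi=\lambda
u_\xi$ into an equation of Riccati type for $\phi$, in which $\xi$ is
only a parameter and all products are pointwise. Successive
substitution solves this equation to all orders. Apart from calculus
and basic spectral theory, we use Borel's summation lemma and, for
multiplicities only, Hall's marriage theorem.

The exponential ansatz is classical. It underlies the one dimensional
expansions of \cite{Mar86} and the logarithmic perturbation theory of
\cite{AA79}. The closest construction in several dimensions is that of
WKB quasimodes on invariant tori \cite{CdV77}, carried out for periodic
Schr\"odinger operators by Asch and Knauf \cite{AK99} through a
Hamilton--Jacobi equation and transport equations. Lemma \ref{action}
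below is a simple variant of the usual expansion of a
pseudodifferential operator on an oscillating exponential
\cite{Tay81}. The nonresonant set and the idea of cutting off the small
divisors are taken, with minor changes, from \cite{BLM20}. What we add
is the observation that a single complex phase, found by one recursion
in the symbol classes, gives the whole theorem. Unlike a normal form,
it says nothing about the resonant part of the spectrum.

Section \ref{main} contains the statement and Section \ref{scheme} the
idea of the proof. Section \ref{pseudo} collects the facts on symbols
that we use. The quasimodes are built in Section \ref{quasi}, and
Section \ref{end} passes from quasimodes to eigenvalues.

\section{Main result}\label{main}

We have $\Gamma^*=\{k\in\R^d:k\cdot\gamma\in2\pi\Z\ \ \forall
\gamma\in\Gamma\}$. The measure on $\T^d_\Gamma$ is normalized to have
mass one, $\|\cdot\|$ is the $L^2$ norm, and a hat denotes Fourier
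coefficients in $x$. We write $\jx=(1+|\xi|^2)^{1/2}$,
$D=-\ii\nabla_x$ and $B_R=\{|\xi|<R\}$. The constants in $\lesssim$ and
$O(\cdot)$ never depend on $x,\xi,\eta,k,R$.

\begin{definition}
Let $0<\delta<1$. The class $S^s=S^s_\delta$ consists of the functions
$a\in C^\infty(\T^d_\Gamma\times\R^d)$ with
$|\partial_x^\alpha\partial_\xi^\beta a|\lesssim\jx^{s-\delta|\beta|}$
for all $\alpha,\beta\in\N^d$. The Weyl and the classical quantization
of $a$ are
\begin{align*}
Op^w(a)u&=\sum_{k,\xi\in\Gamma^*}\hat a\big(k,\xi+\tfrac k2\big)\,
\hat u(\xi)\,e^{\ii(\xi+k)\cdot x}\ ,\\
Op(a)u&=\sum_{\xi\in\Gamma^*}a(x,\xi)\,\hat u(\xi)\,e^{\ii\xi\cdot x}\ .
\end{align*}
\end{definition}

Our hypothesis is that $\cV=Op^w(v)$ is symmetric and that, for some
$\fke>0$,
\begin{equation}\label{H1}
v\in S^{M-\fke}_\delta\ ,\qquad
\max\Big\{0,1-\frac\fke2\Big\}<\delta<1\ .
\end{equation}
The formal adjoint of $Op^w(v)$ is $Op^w(\bar v)$. Replacing $v$ by
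$\Re v$, we can therefore take $v$ real. The operator $H$ is
selfadjoint, bounded below and has compact resolvent (see Section
\ref{pseudo}). Let $E_1\le E_2\le\dots$ be its eigenvalues, repeated
according to multiplicity.

\begin{theorem}\label{maint}
Assume \eqref{H1} and let $\rho>0$. There are a set
$\Omega=-\Omega\subset\R^d$ with
\begin{equation}\label{density}
1-\frac{\sharp(\Omega\cap\Gamma^*\cap B_R)}{\sharp(\Gamma^*\cap B_R)}
=O(R^{\delta-1})
\end{equation}
and real symbols $z_j(\xi)\in S_\delta^{M-\fke-j\rho}$, $j\ge0$, such
that the following holds.
\begin{itemize}
\item[(i)] To each $\xi\in\Omega\cap\Gamma^*$ corresponds an eigenvalue
$\lambda_\xi=E_{\ell(\xi)}$ which satisfies, for every $N$,
\begin{equation}\label{asym}
\Big|\lambda_\xi-|\xi|^M-\sum_{j=0}^Nz_j(\xi)\Big|\le
C_N\jx^{M-\fke-(N+1)\rho}\ .
\end{equation}
\item[(ii)] If $v$ is even in $\xi$, then every $z_j$ is even. Hence
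$\lambda_\xi-\lambda_{-\xi}=O(|\xi|^{-\infty})$.
\item[(iii)] The map $\xi\mapsto\ell(\xi)$ can be chosen injective.
\end{itemize}
\end{theorem}

\begin{remark}
The main theorem of \cite{BLM20} consists of (i) and (ii) in the case
$\delta>1-\fke/4$, $\rho=4\delta+\fke-4$. Item (iii) is the complement
on multiplicities stated there. The wider range \eqref{H1} is the one in
which the gauge transform of \cite{PS10} works.
\end{remark}

\begin{remark}
For the Floquet conditions $u(x+\gamma)=e^{\ii\kappa\cdot\gamma}u(x)$,
the proof applies with $\xi$ running over $\Gamma^*+\kappa$. The
increments $k,\eta$ stay in $\Gamma^*$, and the function $h$ of Section
\ref{pseudo} is chosen equal to $|\xi|^M$ also on $\Gamma^*+\kappa$.
\end{remark}

\section{Scheme of the proof}\label{scheme}

This section is only motivation. For $H=-\Delta+V(x)$ and
$u=e^{\ii\xi\cdot x+\ii\phi}$ one finds
$$
\frac{Hu}{u}=|\xi|^2+2\xi\cdot\nabla\phi+V
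+\nabla\phi\cdot\nabla\phi-\ii\Delta\phi\ ,
$$
and we want this quotient to be constant in $x$. Let $[f]$ be the
average of $f$ over the torus. For nonresonant $\xi$, Fourier series
provide an operator $K$ with $2\xi\cdot\nabla Kf\approx[f]-f$. Put
$\phi=Kf$. The quotient is then approximately $|\xi|^2+[f]$, provided
that
$$
f=V+\nabla Kf\cdot\nabla Kf-\ii\Delta Kf\ .
$$
Since $K$ gains a factor $\jx^{-\delta}$, each substitution of this
equation into itself improves the error by a fixed power of $\jx$.

In general $\phi$ has order $2-\fke-\delta$. This may be positive, in
which case $e^{\ii\phi}$ cannot be expanded in powers of $\phi$. We
expand the symbol of $H$ around $\xi$ instead. In the resulting series
each derivative of the symbol gains $\jx^{-\delta}$, and comes with one
derivative of $e^{\ii\phi}$, which costs at most
$\jx^{\max\{0,2-\fke-\delta\}}$. Condition \eqref{H1} says exactly that
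the gain exceeds the cost.

\section{Some facts on symbols}\label{pseudo}

Throughout the proof we set
$$
m:=M-\fke\ ,\quad \nu:=2-M-\delta\ ,\quad
\sigma:=\tfrac12\min\{\delta,\fke+2\delta-2\}\ ,\quad
\mu:=\delta-\sigma\ .
$$
By \eqref{H1},
\begin{equation}\label{const}
\sigma>0\ ,\qquad 0<\mu<\delta\ ,\qquad m+\nu\le\mu-\sigma\ .
\end{equation}
Integration by parts in $x$ shows that $a\in S^s$ if and only if
\begin{equation}\label{fourier}
|\partial_\xi^\beta\hat a(k,\xi)|\lesssim\langle k\rangle^{-N}
\jx^{s-\delta|\beta|}\qquad\text{for all }\beta,N\ .
\end{equation}
To keep track of the modulus of $e^{\ii\phi}$, we work with symbols
that are real to leading order:
$$
\Sigma^s:=\{a\in S^s:\ \Im a\in S^{s-\mu}\}\ .
$$
These real vector spaces increase with $s$. Directly from the
definition,
\begin{equation}\label{rules}
\Sigma^s\,\Sigma^{s'}\subset\Sigma^{s+s'},\quad
\partial_{x_l}\Sigma^s\subset\Sigma^s,\quad
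\partial_{\xi_l}\Sigma^s\subset\Sigma^{s-\delta},\quad
D_l\Sigma^s\subset S^s\subset\Sigma^{s+\mu}.
\end{equation}

Let $r$ be the length of a shortest nonzero vector of $\Gamma^*$. Choose
a smooth, real, even function $h$ with $h(0)=0$ and $h(\xi)=|\xi|^M$ for
$|\xi|\ge r$. Then $\partial^\alpha h\in\Sigma^{M-|\alpha|}$. Define $b$
by $\hat b(k,\xi):=\hat v(k,\xi+k/2)$, so that
$$
H=Op(h)+Op(b)\ .
$$
We have $\hat b-\hat v=\frac12\int_0^1k\cdot\nabla_\xi\hat
v(k,\xi+tk/2)\,dt$. Peetre's inequality
$\langle\xi+\eta\rangle^s\lesssim\jx^s\langle\eta\rangle^{|s|}$ and
\eqref{fourier} give $b-v\in S^{m-\delta}$. As $v$ is real,
$b\in\Sigma^m$.

By \eqref{fourier} and Young's inequality, $\|\cV
u\|\lesssim\|u\|_{H^m}$. Since $m<M$, the Kato--Rellich theorem shows
that $H$ is selfadjoint on $H^M(\T^d_\Gamma)$ and bounded below. Its
resolvent is compact because this domain embeds compactly in $L^2$.

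\begin{lemma}\label{taylor}
Let $a\in S^s$ with $0\le s\le N$, where $N\ge1$ is an integer. For all
$\xi,\eta\in\R^d$,
$$
\Big|a(x,\xi+\eta)-\sum_{|\alpha|<N}\frac{\partial_\xi^\alpha
a(x,\xi)}{\alpha!}\,\eta^\alpha\Big|\lesssim\jx^{s-\delta N}|\eta|^N\ .
$$
\end{lemma}
\begin{proof}
If $|\eta|\le\jx/2$, this is Taylor's formula, because
$\langle\xi+t\eta\rangle$ is comparable to $\jx$ for $0\le t\le1$.
Otherwise we bound the terms one at a time:
$$
|a(x,\xi+\eta)|\lesssim|\eta|^s\lesssim\jx^{s-N}|\eta|^N,\qquad
|\partial^\alpha_\xi a\,\eta^\alpha|\lesssim
\jx^{s-\delta|\alpha|-(N-|\alpha|)}|\eta|^N .
$$
Both exponents of $\jx$ are at most $s-\delta N$.
\end{proof}

For a symbol $\phi$ put $Q_\alpha(\phi):=e^{-\ii\phi}D^\alpha
e^{\ii\phi}$.

\begin{lemma}\label{bell}
Let $\phi,\psi\in\Sigma^\mu$ with $\phi-\psi\in\Sigma^s$. Then
$$
Q_\alpha(\phi)\in\Sigma^{\mu|\alpha|}\ ,\qquad
Q_\alpha(\phi)-Q_\alpha(\psi)\in\Sigma^{s+\mu(|\alpha|-1)}\ .
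$$
\end{lemma}
\begin{proof}
We have $Q_0=1$ and
$Q_{\alpha+e_l}(\phi)=(D_l+\partial_{x_l}\phi)Q_\alpha(\phi)$, where
$e_l$ is the $l$-th unit multi-index. Hence
$$
Q_{\alpha+e_l}(\phi)-Q_{\alpha+e_l}(\psi)
=(D_l+\partial_{x_l}\phi)\big(Q_\alpha(\phi)-Q_\alpha(\psi)\big)
+Q_\alpha(\psi)\,\partial_{x_l}(\phi-\psi)\ .
$$
By \eqref{rules}, the operator $D_l+\partial_{x_l}\phi$ raises the order
in the scale $\Sigma$ by $\mu$. Both claims follow by induction.
\end{proof}

\begin{lemma}\label{action}
Let $a\in S^M$, $\phi\in\Sigma^\mu$ and $u_\xi=e^{\ii\xi\cdot
x+\ii\phi(x,\xi)}$, $\xi\in\Gamma^*$. Then $|u_\xi|$ is bounded above
and below by positive constants, and for each integer $N\ge M$
$$
\frac{Op(a)u_\xi}{u_\xi}=\sum_{|\alpha|<N}\frac{\partial_\xi^\alpha
a}{\alpha!}\,Q_\alpha(\phi)+O(\jx^{M+d-N\sigma})\ .
$$
\end{lemma}
\begin{proof}
The first claim holds because $\Im\phi\in S^0$. With
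$w:=e^{\ii\phi(\cdot,\xi)}$ we have
$$
e^{-\ii\xi\cdot x}\,Op(a)u_\xi=\sum_{\eta\in\Gamma^*}a(x,\xi+\eta)\,
\hat w(\eta)\,e^{\ii\eta\cdot x}\ .
$$
Expand $a$ by Lemma \ref{taylor}. The monomial $\eta^\alpha$ produces
$D^\alpha w=wQ_\alpha(\phi)$. By Cauchy--Schwarz and Lemma \ref{bell},
the remainder is at most a constant times
$$
\jx^{M-\delta N}\sum_\eta|\eta|^N|\hat w(\eta)|\lesssim
\jx^{M-\delta N}\|w\|_{H^{N+d}}\lesssim\jx^{M-\delta N+\mu(N+d)}\ .
$$
The last exponent does not exceed $M+d-N\sigma$.
\end{proof}

Finally we recall Borel's lemma (see e.g.\ \cite[\S3]{Shu}): if $g_n\in
S^{s-n\sigma}$ for $n\ge0$, there is $g\in S^s$ with $g-\sum_{n\le
N}g_n\in S^{s-(N+1)\sigma}$ for all $N$. We then write $g\sim\sum g_n$.
One takes $g=\sum(1-\chi(\xi/R_n))g_n$, with $\chi\in C_c^\infty$ real
and equal to one near the origin, and $R_n\to\infty$ fast enough.
Treating real and imaginary parts separately gives the same statement
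for the classes $\Sigma$.

\section{The quasimode theorem and its proof}\label{quasi}

For $k\in\Gamma^*\setminus\{0\}$ introduce the normalized divisor
$$
t_k(\xi):=|k|^d\jx^\nu\,k\cdot\nabla h(\xi)\ ,
$$
which is odd in both $k$ and $\xi$. The nonresonant set is
\begin{equation}\label{omega}
\Omega:=\big\{\xi:\ |\xi|\ge R_0,\ \ |t_k(\xi)|\ge1\ \text{ for all }
k\in\Gamma^*\text{ with }0<|k|\le\jx^{\delta/d}\big\}\ .
\end{equation}
Clearly $\Omega=-\Omega$. The constant $R_0>r$ will be fixed in Section
\ref{end}. The symbols constructed below do not depend on it.

\begin{theorem}\label{qm}
There are $\phi\in\Sigma^{\mu-\sigma}$ and real symbols $\zeta_n(\xi)\in
S^{m-n\sigma}$, $Z(\xi)\sim\sum_{n\ge0}\zeta_n(\xi)$, such that
$u_\xi:=e^{\ii\xi\cdot x+\ii\phi(x,\xi)}$ satisfies
\begin{equation}\label{eps}
\varepsilon_\xi:=\big\|\big(H-|\xi|^M-Z(\xi)\big)u_\xi\big\|
=O(\jx^{-\infty})\ ,\qquad\xi\in\Omega\cap\Gamma^*\ .
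\end{equation}
If $v$ is even in $\xi$, so are all the $\zeta_n$.
\end{theorem}

\subsection{The small divisors}

Take a real, odd $\theta\in C^\infty(\R)$ with $\theta(t)=1/t$ for
$|t|\ge1$, and define
$$
Kf:=\ii\jx^\nu\sum_{k\neq0}|k|^d\,\theta(t_k(\xi))\,\hat f(k,\xi)\,
e^{\ii k\cdot x}\ ,\qquad [f](\xi):=\hat f(0,\xi)\ .
$$

\begin{lemma}\label{hom}
$K$ commutes with complex conjugation and maps $\Sigma^s$ into
$\Sigma^{s+\nu}$. For $f\in\Sigma^s$ and $\xi\in\Omega$,
\begin{equation}\label{homeq}
\nabla h\cdot\nabla_xKf+f=[f]+O(\jx^{-\infty})\ .
\end{equation}
\end{lemma}
\begin{proof}
For $|\beta|\ge1$,
$$
|\partial^\beta t_k|\lesssim|k|^{d+1}\jx^{1-\delta-|\beta|}
\le|k|^{d+1}\jx^{-\delta|\beta|}\ .
$$
As $\theta$ and all its derivatives are bounded, the chain rule gives
$|\partial^\beta\theta(t_k)|\lesssim|k|^{(d+1)|\beta|}
\jx^{-\delta|\beta|}$ for every $\beta$. By \eqref{fourier}, $K$ maps
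$S^s$ into $S^{s+\nu}$. Its multiplier is imaginary and odd in $k$, so
$K$ commutes with conjugation. It therefore maps $\Sigma^s$ into
$\Sigma^{s+\nu}$. Finally,
$$
\nabla h\cdot\nabla_xKf+f-[f]=\sum_{k\ne0}\big(1-t_k\theta(t_k)\big)
\hat f(k,\xi)\,e^{\ii k\cdot x}\ .
$$
The factors $1-t_k\theta(t_k)$ are uniformly bounded, and on $\Omega$
they vanish unless $|k|>\jx^{\delta/d}$. Now \eqref{fourier} gives
\eqref{homeq}.
\end{proof}

\subsection{The construction of the phase}

For $j\ge1$ and $f\in\Sigma^m$ set
$$
T_j(f):=\sum_{|\alpha|=j}\frac{\partial_\xi^\alpha b}{\alpha!}\,
Q_\alpha(Kf)+\sum_{|\alpha|=j+1}\frac{\partial^\alpha h}{\alpha!}\,
Q_\alpha(Kf)\ .
$$
We shall solve the equation $f\sim b+\sum_{j\ge1}T_j(f)$. The next lemma
is the contraction property that makes this possible.

\begin{lemma}\label{contr}
If $f,g\in\Sigma^m$ and $f-g\in\Sigma^s$, then
$T_j(f)-T_j(g)\in\Sigma^{s-j\sigma}$. In particular
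$T_j(f)\in\Sigma^{m-j\sigma}$.
\end{lemma}
\begin{proof}
By Lemma \ref{hom} and \eqref{const}, $Kf,Kg\in\Sigma^\mu$ and
$Kf-Kg\in\Sigma^{s+\nu}$. By Lemma \ref{bell}, the two sums contribute
to $T_j(f)-T_j(g)$ terms whose orders in the scale $\Sigma$ are
\begin{align*}
(m-\delta j)+(s+\nu)+\mu(j-1)&=s-j\sigma+(m+\nu-\mu)\ ,\\
(M-j-1)+(s+\nu)+\mu j&=s-j\sigma-(1-\delta)(j-1)\ .
\end{align*}
Neither exceeds $s-j\sigma$. For the last claim take $g=0$ and note that
$T_j(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qm}]
Define
\begin{equation}\label{iter}
f_{-1}:=0\ ,\qquad f_n:=b+\sum_{j=1}^nT_j(f_{n-1})\in\Sigma^m\ ,
\quad n\ge0\ .
\end{equation}
Then $f_n-f_{n-1}\in\Sigma^{m-n\sigma}$. Indeed $f_0=b$, and for $n\ge1$
the claim follows by induction from Lemma \ref{contr} and
$$
f_n-f_{n-1}=T_n(f_{n-1})+\sum_{j=1}^{n-1}
\big(T_j(f_{n-1})-T_j(f_{n-2})\big)\ .
$$
Borel's lemma yields $f\in\Sigma^m$ with
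$f-f_n\in\Sigma^{m-(n+1)\sigma}$ for all $n$. Using Lemma \ref{contr}
once more,
\begin{equation}\label{fixed}
f-b-\sum_{j=1}^nT_j(f)=f-f_n+\sum_{j=1}^n\big(T_j(f_{n-1})-T_j(f)\big)
\in\Sigma^{m-(n+1)\sigma}.
\end{equation}
We put
$$
\phi:=Kf\ ,\qquad Z:=\Re[f]\ ,\qquad\zeta_n:=\Re[f_n-f_{n-1}]\ .
$$
Then $\phi\in\Sigma^{m+\nu}\subset\Sigma^{\mu-\sigma}$, $\zeta_n\in
S^{m-n\sigma}$ and $Z\sim\sum\zeta_n$.

Let $n\ge M$ and $\xi\in\Omega\cap\Gamma^*$. Apply Lemma \ref{action} to
$b$ with $N=n+1$ and to $h$ with $N=n+2$. Together with \eqref{fixed}
and \eqref{homeq}, this gives
\begin{align*}
\frac{Hu_\xi}{u_\xi}&=h+\nabla h\cdot\nabla_xKf+b+\sum_{j=1}^nT_j(f)
+O(\jx^{M+d-n\sigma})\\
&=|\xi|^M+[f](\xi)+O(\jx^{M+d-n\sigma})\ .
\end{align*}
Since $n$ is arbitrary, \eqref{eps} holds with $[f]$ in place of $Z$. For
selfadjoint $H$ and complex $\lambda$ one has
$\|(H-\Re\lambda)u\|\le\|(H-\lambda)u\|$, so \eqref{eps} follows.

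Suppose now that $v$ is even in $\xi$, and write
$a^\star(x,\xi):=\overline{a(x,-\xi)}$. Then $h^\star=h$. Also
$b^\star=b$, because $\overline{\hat v(-k,-\xi-k/2)}=\hat v(k,\xi+k/2)$.
For arbitrary symbols $a$ and $\psi$ we have
$$
(\partial_\xi^\alpha a)^\star=(-1)^{|\alpha|}\partial_\xi^\alpha
(a^\star)\ ,\qquad
Q_\alpha(\psi)^\star=(-1)^{|\alpha|}Q_\alpha(-\psi^\star)\ .
$$
Moreover $(Kg)^\star=-K(g^\star)$, since $K$ commutes with conjugation
and $\theta(t_k)$ is odd in $\xi$. The signs cancel, so
$T_j(g)^\star=T_j(g^\star)$. By \eqref{iter}, $f_n^\star=f_n$ for all
$n$, and thus $\Re[f_n]$ is even.
\end{proof}

\subsection{Counting the resonant points}

\begin{proposition}\label{count}
For every $R_0>r$, the set \eqref{omega} satisfies \eqref{density}.
\end{proposition}
\begin{proof}
Let $R\ge R_0$. For $|\xi|\ge R_0$ we have $\nabla h=M|\xi|^{M-2}\xi$.
Hence, if $R_0\le|\xi|<R$ and $\xi\notin\Omega$, there is $k\in\Gamma^*$
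with
$$
0<|k|\lesssim R^{\delta/d}\ ,\qquad
\Big|\frac{k}{|k|}\cdot\xi\Big|\lesssim R^\delta|k|^{-d-1}\ .
$$
The open balls of radius $r/2$ around the points of $\Gamma^*$ are
disjoint. Comparing volumes, we see that for each $k$ this slab contains
$O\big(R^{d-1}(1+R^\delta|k|^{-d-1})\big)$ points of $\Gamma^*\cap B_R$.
There are $O(R^\delta)$ values of $k$, and $\sum_{k\ne0}|k|^{-d-1}$
converges. Adding the finitely many points of $\Gamma^*\cap B_{R_0}$, we
get $\sharp(\Gamma^*\cap B_R\setminus\Omega)\lesssim R^{d-1+\delta}$. It
remains to divide by $\sharp(\Gamma^*\cap B_R)\gtrsim R^d$.
\end{proof}

\section{Proof of Theorem \ref{maint}}\label{end}

Estimate \eqref{density} is Proposition \ref{count}. Collect the terms
of the expansion of $Z$ into the finite, possibly empty, sums
$$
z_j:=\sum_{n:\ j\rho\le n\sigma<(j+1)\rho}\zeta_n\ \in S^{m-j\rho}\ .
$$
Then $Z-\sum_{j\le N}z_j\in S^{m-(N+1)\rho}$, so \eqref{sim} implies
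\eqref{asym}. By the spectral theorem, $H$ has an eigenvalue within
$\varepsilon_\xi/\|u_\xi\|=O(\jx^{-\infty})$ of $|\xi|^M+Z(\xi)$. This
proves (i), and (ii) follows from the last assertion of Theorem
\ref{qm}.

\medskip
For (iii) we show that the $u_\xi$ are nearly orthonormal. Below,
$\delta_{\xi\xi'}$ is the Kronecker symbol.

\begin{lemma}\label{gram}
For $\xi\in\Gamma^*$ large enough,
$\ \sum_{\xi'\in\Gamma^*}|(u_{\xi'},u_\xi)_{L^2}-\delta_{\xi\xi'}|
\lesssim\jx^{-\sigma}$.
\end{lemma}
\begin{proof}
Since $\phi\in\Sigma^{\mu-\sigma}$, we have $\Im\phi\in S^{-\sigma}$, and
so $\|u_\xi\|^2=1+O(\jx^{-\sigma})$. For $k\in\Gamma^*\setminus\{0\}$
write $u_{\xi+k}\overline{u_\xi}=e^{\ii\Psi}$, where
$$
\Psi=k\cdot x+\big(\phi(x,\xi+k)-\phi(x,\xi)\big)+2\ii\Im\phi(x,\xi)\ .
$$
Let $\partial:=|k|^{-1}k\cdot\nabla_x$. Apply Lemma \ref{taylor}, with
$s=\mu$ and $N=1$, to the $x$-derivatives of $\phi$. It shows that
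$\partial\Psi=|k|(1+q)$, where $q$ is periodic and is $O(\jx^{-\sigma})$
together with each of its $x$-derivatives, uniformly in $k$. For large
$\xi$ we have $|q|\le1/2$. Setting $Lg:=\partial\big(g/(1+q)\big)$ and
integrating by parts $d+1$ times, we obtain
$$
\int_{\T^d_\Gamma}e^{\ii\Psi}dx=\Big(\frac{\ii}{|k|}\Big)^{d+1}
\int_{\T^d_\Gamma}e^{\ii\Psi}\,L^{d+1}1\,dx
=O\big(\jx^{-\sigma}|k|^{-d-1}\big)\ .
$$
Here we used that $e^{\ii\Psi}$ is bounded and that $L1=-\partial
q/(1+q)^2$ is $O(\jx^{-\sigma})$ together with its derivatives. Summing
over $k$ proves the lemma.
\end{proof}

For $\xi\in\Omega\cap\Gamma^*$ consider the finite set
$$
J_\xi:=\big\{l:\ \big|E_l-|\xi|^M-Z(\xi)\big|\le
\jx^{d+1}\varepsilon_\xi\big\}\ ,
$$
and let $P_\xi$ be the spectral projection of $H$ onto the corresponding
eigenspaces. The spectral theorem gives
$\|u_\xi-P_\xi u_\xi\|\le\jx^{-d-1}$. By Lemma \ref{gram}, we can now fix
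$R_0$ so large that, for all $\xi\in\Omega\cap\Gamma^*$,
$$
\sum_{\xi'\in\Omega\cap\Gamma^*}
\big|(P_{\xi'}u_{\xi'},u_\xi)_{L^2}-\delta_{\xi\xi'}\big|
\le CR_0^{-\sigma}+C\sum_{|\xi'|\ge R_0}\langle\xi'\rangle^{-d-1}<1\ .
$$
It follows that the vectors $P_\xi u_\xi$ are linearly independent.
Indeed, given a nontrivial finite relation $\sum
c_{\xi'}P_{\xi'}u_{\xi'}=0$, choose $\xi$ with $|c_\xi|$ maximal. The
scalar product with $u_\xi$ then gives $|c_\xi|<|c_\xi|$. Consequently
\begin{equation}\label{hall}
\sharp\bigcup_{\xi\in F}J_\xi\ \ge\ \sharp F\qquad
\text{for every finite set }F\subset\Omega\cap\Gamma^*\ ,
\end{equation}
because the left side is the dimension of a space containing all the
$P_\xi u_\xi$, $\xi\in F$.

Hall's marriage theorem, in the version of \cite{Hal48}, states that a
possibly infinite family of finite sets $J_\xi$ satisfying \eqref{hall}
admits an injective choice $\ell(\xi)\in J_\xi$. By \eqref{eps}, the
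eigenvalues $\lambda_\xi:=E_{\ell(\xi)}$ satisfy \eqref{sim}, and hence
\eqref{asym}. This proves (iii). \qed

\end{document}
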